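# Exact complex quintessence for Tsallis holographic dark energy: charge bound and stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the correspondence between Tsallis holographic dark energy and a complex quintessence field without a slow-roll approximation. All solutions with nonzero U(1) charge follow from one first-order equation. In the non-interacting case none of them extends to the big bang, and the largest charge that reaches redshift $z_1$ falls as $(1+z_1)^{-3\delta/2}$, with a coefficient that we determine. We then study linear perturbations, including gravity and dark matter, and find a sharp threshold in the present field amplitude, given by an elliptic integral. Above it, all modes stay uniformly bounded. Below it, some modes of an inward-moving field grow by at least $\exp[c(1+z_1)^{3\delta/2}]$. In the interacting case the correspondence exists exactly when $b^2<(2-\delta)\Omega_D(1-\Omega_D)$. The previously proposed slow-roll relation among these parameters is replaced by an exact identity for the force between dark matter particles.

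**Contents.** 1 Introduction · 2 The complex quintessence field · 3 Tsallis holographic dark energy · 4 THDE as a complex field (non-interacting case) · 5 THDE as a complex field (interacting case) · 6 Conclusion

## 1 Introduction

Supernova observations show that the cosmic expansion is accelerating [1]. A cosmological constant explains this at the price of fine tuning, and many dynamical alternatives have been proposed [2]. One of them is holographic dark energy, whose density is set by an infrared cutoff [3]. The Tsallis entropy [4] with the Hubble cutoff gives Tsallis holographic dark energy (THDE), $\rho_D=BH^{4-2\delta}$ [5]. This family contains the Barrow model with the same cutoff and, at $\delta=3/2$, ghost dark energy. Real quintessence potentials have been reconstructed for both [6, 7].

Quintessence can also be complex, in which case it carries a conserved charge. Gu and Hwang [8] derived the reconstruction equations and solved them in two limits, dropping either the angular or the radial kinetic energy. Boyle, Caldwell and Kamionkowski [9] and Kasuya [10] found that a rapidly spinning field is unstable when $V_{\phi\phi}<V_\phi/\phi$; see also [11]. Later studies of spinning fields use fast-rotation or local adiabatic approximations [12–14].

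Liu [15] applied the complex field to ghost dark energy, and Sadeghi, Noori Gashti and Azizi [16, 17] applied it to THDE. They imposed $d\phi/d\ln a\approx0$ on the amplitude. On this basis Ref. [16] rejected the non-interacting model and obtained a relation among the coupling $b^2$, the exponent $\delta$ and the density fraction $\Omega_D$. Stability was judged by the sign of $dp_D/d\rho_D$, which contains no information about the phase of the field.

Here we remove these approximations. Section 2 reduces the reconstruction of an expansion history to one equation, and Section 3 collects the properties of THDE. Section 4 classifies the non-interacting solutions, finds the optimal bound on their charge and proves the stability threshold. Section 5 derives the exact constraints on the interacting model. The two limiting regimes and the local dispersion relation are known from [8–11]. Our contribution is to determine which exact solutions reach each regime, and to bound their perturbations in the full linearized Einstein equations.

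## 2 The complex quintessence field

We work in a flat FRW universe with $8\pi G=1$. A prime denotes $d/dN$, where $N=\ln a$. The subscript 0 marks a fixed reference epoch with $a_0=1$, which may be the present.

The field $\Phi=\phi e^{i\theta}$ has Lagrangian $-\frac12|\partial\Phi|^2-V(\phi)$. Dark matter is dust with particle mass $m(\phi)$, and $\beta=d\ln m/d\phi$. The homogeneous equations are

$$3H^2=\rho_m+\rho_\Phi,\qquad \rho_\Phi,\;p_\Phi=\tfrac12(\dot\phi^2+\phi^2\dot\theta^2)\pm V,\tag{1}$$

$$\ddot\phi+3H\dot\phi-\phi\dot\theta^2+V_\phi=-\beta\rho_m,\qquad a^3\phi^2\dot\theta=J,\qquad \dot\rho_m+3H\rho_m=\beta\dot\phi\rho_m,\tag{2}$$

where the constant $J$ is the charge.

Suppose we are given a smooth expanding history with $3H^2=\rho_m+\rho_D$, $\rho_m>0$ and

$$\dot\rho_D+3HK=-Q,\qquad \dot\rho_m+3H\rho_m=Q,\qquad K\equiv\rho_D+p_D.\tag{3}$$

A *realization* of this history is a choice of $C^2$ functions $V$ and $m>0$, together with a solution of (1)–(2) that has the given $a$ and $\rho_m$ and satisfies $\rho_\Phi=\rho_D$, $p_\Phi=p_D$. The functions $V$ and $m$ are needed only on the range of $\phi$. We call the realization *charged* if $J\ne0$, and then take $J>0$.

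The matching conditions are [8]

$$\dot\phi^2+\frac{J^2}{a^6\phi^2}=K,\qquad V(\phi(t))=\tfrac12(\rho_D-p_D).\tag{4}$$

A charged realization therefore needs $K>0$. We define

$$\ell=\frac{J}{a^3\sqrt K},\qquad \gamma=-\frac{\ell'}{\ell}=3+\frac{K'}{2K},\qquad \Lambda=\frac{a^3K}{JH},\qquad y=-\frac{\dot\phi}{\phi\dot\theta}.\tag{5}$$

Let $f=\phi^2\dot\theta^2/K$ be the angular fraction of the kinetic energy. The first equation in (4) gives

$$f=\frac1{1+y^2},\qquad \phi=\ell\sqrt{1+y^2},\qquad \dot\theta=\frac{H\Lambda}{1+y^2},\qquad \xi\equiv-\frac{\phi'}{\phi}=\frac{\Lambda y}{1+y^2}.\tag{6}$$

Slow roll of the amplitude, $\dot\phi^2\ll\phi^2\dot\theta^2$, means $|y|\ll1$.

Differentiating $\phi=\ell\sqrt{1+y^2}$ and comparing with $\xi$, we find $yy'=\gamma(1+y^2)-\Lambda y$. Equations (2)–(4) also give

$$\beta\dot\phi\rho_m=Q,\qquad V_\phi\dot\phi=-\gamma HK-Q.\tag{7}$$

If $Q\neq0$, or if $Q=0$ and $\gamma\ne0$, it follows that $\dot\phi\neq0$. Then $y\ne0$ and

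$$\boxed{\,y'=\gamma\left(y+\frac1y\right)-\Lambda\,}\tag{8}$$

Conversely, a nonvanishing solution of (8) defines $\phi$ and $\theta$ through (6). Since $\phi$ is strictly monotonic, Eq. (4) and $m\propto a^3\rho_m$ define smooth single-valued functions $V(\phi)$ and $m(\phi)$. The first equation in (3) is then $\dot\phi$ times the radial equation in (2), so all the field equations hold.

Finally, let $s=\int\sqrt K\,dt$ be the length of the path of $\Phi$ in the complex plane. We have $|d\phi/ds|=\sqrt{1-f}\le1$ and $\phi\geq\ell$. This proves the following.

**Result 1.** *Suppose that $K>0$, and that either $Q\ne0$ throughout or $Q=0$ and $\gamma\neq0$ throughout. Up to a constant phase, the realizations of charge $J$ correspond one to one to the nonvanishing solutions of (8). They are inward ($y>0$) or outward ($y<0$). For any two times $t_1$ and $t$,*

$$\ell(t_1)\le\phi(t)+|s(t)-s(t_1)|.\tag{9}$$

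We will also need the perturbation equations for $Q=0$. Regard $\Phi$ as a vector $X\in\mathbb R^2$ with perturbation $\chi$. Let $\Psi$ be the Newtonian-gauge potential, and let $\Delta$ and $v$ be the density contrast and velocity potential of the dust. For comoving wave number $k$ and $q=k/a$, the standard equations [18] are

$$\ddot\chi+3H\dot\chi+(q^2+\mathcal M)\chi=4\dot\Psi\dot X-2\Psi\nabla V,\tag{10}$$

$$\dot\Psi=-H\Psi+\tfrac12(\dot X\cdot\chi-\rho_mv),\qquad \dot v=-\Psi,\tag{11}$$

$$q^2\Psi=-\tfrac32H(\dot X\cdot\chi-\rho_mv)-\tfrac12\big(\rho_m\Delta+\dot X\cdot\dot\chi-K\Psi+\nabla V\cdot\chi\big),\qquad \dot\Delta=q^2v+3\dot\Psi.\tag{12}$$

The Hessian $\mathcal M$ has radial eigenvalue $V_{\phi\phi}$ and angular eigenvalue $V_\phi/\phi$. Equations (10)–(11) form a closed system. The constraint in (12) fixes $\Delta$, and the equation for $\dot\Delta$ follows from the Bianchi identity.

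With time in units of $H_0^{-1}$, we measure a mode and its amplification by

$$\mathcal N^2=|\dot\chi|^2+(1+q^2)|\chi|^2+\Delta^2+\Psi^2+(1+q^4)v^2,\qquad \mathcal A_k(t_a,t_b)=\sup\frac{\mathcal N(t_b)}{\mathcal N(t_a)},\tag{13}$$

where the supremum runs over nonzero solutions.

## 3 Tsallis holographic dark energy

Put $\nu=2-\delta$, $\rho=3H^2$ and $\Omega=\Omega_D=\rho_D/\rho\in(0,1)$. The model of [16] is

$$\rho_D=BH^{2\nu},\qquad Q=3b^2H\rho.$$

It implies $\dot\rho_D=\nu\Omega\dot\rho$ and $\dot\rho=-3H(\rho_m+K)$. Substituting in (3), we obtain

$$K=3H^2\,\frac{\nu\Omega(1-\Omega)-b^2}{1-\nu\Omega},\qquad \Omega'=\frac{3(1-\nu)\,\Omega\,(1-b^2-\Omega)}{1-\nu\Omega}.\tag{14}$$

For $\delta\ge2$ we have $K\le0$, so there is no charged realization. For $\delta\le1$, the condition $K>0$ makes $H$ decrease, so $\Omega\propto H^{2-2\delta}$ cannot grow out of a matter era. We therefore assume $1<\delta<2$.

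Now let $b=0$. Then $\Omega$ increases from 0 to 1, $H$ decreases to $H_*=H_0\Omega_0^{1/(2-2\nu)}$, and $K=\nu\Omega\rho_m/(1-\nu\Omega)$. Hence

$$\gamma=\tfrac32(1-c_a^2)>\tfrac32,\qquad c_a^2\equiv\frac{dp_D}{d\rho_D}=-\frac{(1-\nu)(1-\Omega)}{(1-\nu\Omega)^2}.\tag{15}$$

As $a\to\infty$, both $K$ and $\rho_m$ are of exact order $a^{-3}$. The quantities $H-H_*$, $H'$, $\gamma-\frac32$ and $\gamma'$ are $O(a^{-3})$. As $a\to0$,

$$a^3\sqrt K\simeq H_0\sqrt{3\nu\Omega_0(1-\Omega_0)^\nu}\;a^{3\delta/2}.\tag{16}$$

The substitution $\Omega=\sin^2\psi$ in (14) gives the path length since the big bang:

$$s=\frac{2}{1-\nu}\sqrt{\frac\nu3}\;E\big(\arcsin\sqrt\Omega\,\big|\,\nu\big),\qquad E(\psi|\nu)=\int_0^\psi\sqrt{1-\nu\sin^2x}\,dx.\tag{17}$$

The total length $L$, attained as $\Omega\to1$, is finite. The length that remains to be travelled is $\sigma=L-s$. Its value at the reference epoch will be the stability threshold:

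$$\sigma_0=\frac{2}{\delta-1}\sqrt{\frac{2-\delta}{3}}\int_{\arcsin\sqrt{\Omega_0}}^{\pi/2}\sqrt{1-(2-\delta)\sin^2x}\;dx.\tag{18}$$

## 4 THDE as a complex field (non-interacting case)

### 4.1 Solutions and the bound on the charge

For $Q=0$, Eq. (7) gives $V_\phi=\gamma H\sqrt{K(1+y^2)}/y$. Differentiating and using $K'/2K=\gamma-3$, we find

$$\frac{V_\phi}{\phi}=\gamma H^2(1+y^{-2})\,\xi,\qquad V_{\phi\phi}=\gamma H^2(1+y^{-2})\left[3-\gamma-(\ln\gamma H)'+\frac{y'}{y(1+y^2)}\right].\tag{19}$$

By (8), the last term in the bracket equals $(\gamma-\xi)/y^2$.

A solution of (8) cannot blow up at finite $N$, since the right side grows at most linearly for $|y|\geq1$. It cannot reach zero in the future, since $(y^2)'>0$ near $y=0$. Thus every realization extends to $t=\infty$.

If a realization reaches back to $a_1=(1+z_1)^{-1}$, then (9) gives

$$J\le(\phi_0+s_0)\,a_1^3\sqrt{K_1}.\tag{20}$$

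By (16), the right side vanishes as $a_1\to0$. Every charged solution must therefore end in the past at some $a>0$. There $y\to0$ and $|V_\phi|\to\infty$.

To see that (20) is optimal, fix $\phi_0$ and $\eta\in(0,1)$, and let $J$ be $1-\eta$ times the right side. Choose a fixed time $t_2<t_0$ with $s(t_2)<\eta(\phi_0+s_0)$. As $a_1\to0$, we have $\ell\to0$ uniformly on $[t_2,t_0]$. The inward solution thus exists on this interval, and

$$\phi(t_2)\to\phi_0+s_0-s(t_2)>(1-\eta)(\phi_0+s_0)=\ell(t_1).$$

On $[t_1,t_2]$ we then have $\phi\ge\phi(t_2)>\ell(t_1)\ge\ell$. Hence $y$ stays away from zero, and the solution reaches $t_1$.

Next we consider the end state of an inward solution. The function $\Lambda$ increases to $3J_c/J$, with corrections $O(a^{-3})$, where

$$J_c=\frac{\nu\rho_{m0}}{3(1-\nu)H_*}.\tag{21}$$

If $J>J_c$, then $y'>3-3J_c/J>0$ and also $y'>\frac32y-3$. So $y$ eventually grows exponentially, $\xi<3/y$ is integrable, and $\phi$ has a positive limit.

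If $J\le J_c$, put $\bar y=1-1/(2N)$. For large $N$, the right side of (8) at $\bar y$ is at most $(\frac38+o(1))N^{-2}$, which is less than $\bar y'=\frac12N^{-2}$. Solutions that start below $\bar y$ at large $N$ stay below it, and $\phi\le\sqrt2\,\ell\to0$.

**Result 2.** *For each $J>0$ and $\phi_0>\ell(t_0)$ there is one inward and one outward realization of non-interacting THDE. Both extend to the infinite future, and neither extends to the big bang. At fixed $\phi_0$, the supremum of the charges that reach redshift $z_1$ satisfies*

$$J_{\max}\simeq(\phi_0+s_0)H_0\sqrt{3\nu\Omega_0(1-\Omega_0)^\nu}\,(1+z_1)^{-3\delta/2}\qquad(z_1\to\infty).\tag{22}$$

*Realizations with $\phi\to0$ exist if and only if $J\le J_c$.*

The obstruction in the past has the same origin as the early stiff era of a charged scalar [12]. The angular energy $J^2/(2a^6\phi^2)$ outgrows what THDE can supply.

### 4.2 Perturbations above the threshold

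Suppose that $\phi\ge\epsilon>0$ for all $t\ge t_0$. This holds for inward solutions with $\phi_0\ge\sigma_0+\epsilon$.

It also holds for every outward solution, with $\epsilon=s_0/2$, once $a_1$ is small. Indeed, in that case $f=\ell^2/\phi^2\le\ell^2/\ell(t_1)^2$, which tends to zero uniformly on each fixed interval $[t_2,t_0]$. Therefore $\phi_0\ge s_0-o(1)$.

In this subsection, constants depend only on $\delta$, $\Omega_0$ and $\epsilon$. For $t\ge t_0$, Eq. (9) gives

$$\sqrt f=\frac{\ell}{\ell(t_1)}\,\frac{\ell(t_1)}{\phi}\le\left(1+\frac L\epsilon\right)\frac{a_1^3\sqrt{K_1}}{a^3\sqrt K}\le C\,a_1^{3\delta/2}a^{-3/2}.\tag{23}$$

For small $a_1$ it follows that $y^{-2}=O(a^{-3})$. Also $H|\xi|$ and $\dot\theta$ are at most $\sqrt K/\epsilon=O(a^{-3/2})$. Let $\Pi$ be the projector on the radial direction and put $M=3H_*/2$. Then (19) shows that

$$\mathcal M-M^2\Pi,\quad \dot\Pi,\quad \dot X,\quad \nabla V\;=\;O(a^{-3/2}).$$

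The constraint (12) now gives $q^2\Psi=O(a^{-3/2})\,\mathcal N$, uniformly in $k$.

Set $W=q^2+M^2\Pi$, $\Theta=q^2v$ and $\tilde\Delta=\Delta-3\Psi$. Up to terms $O(a^{-3/2})\,\mathcal N$, again uniform in $k$, Eqs. (10)–(12) read

$$\ddot\chi=-3H_*\dot\chi-W\chi,\quad \dot\Psi=-H_*\Psi,\quad \dot v=-\Psi,\quad \dot\Theta=-2H_*\Theta,\quad \dot{\tilde\Delta}=\Theta.$$

Consider

$$\mathcal E=|\dot\chi|^2+|\dot\chi+3H_*\chi|^2+2\chi\cdot W\chi+\Psi^2+(H_*v-\Psi)^2+\Theta^2+(\Theta+2H_*\tilde\Delta)^2.\tag{24}$$

It is bounded above and below by constant multiples of $\mathcal N^2$, independently of $k$ and $t$. Its derivative is

$$\dot{\mathcal E}=-6H_*\big(|\dot\chi|^2+\chi\cdot W\chi\big)-4Hq^2|\chi|^2-2H_*\Psi^2-4H_*\Theta^2+O(a^{-3/2})\,\mathcal E.$$

Since $\int_{t_0}^\infty a^{-3/2}dt$ is finite, Gronwall's inequality yields

$$\mathcal A_k(t_a,t_b)\le C\qquad\text{for all }k\text{ and all }t_0\le t_a\le t_b.\tag{25}$$

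### 4.3 Perturbations below the threshold

Now take an inward solution with $\phi_0\le\sigma_0-\epsilon$. By (20), $J=O(a_1^{3\delta/2})$ is small.

**The field must start to spin.** Define $t_*$ by $\sigma(t_*)=\epsilon/2$. If $y>y_*$ on all of $[t_0,t_*]$, then

$$\phi(t_*)<\sigma_0-\epsilon-\left(\sigma_0-\frac\epsilon2\right)\frac{y_*}{\sqrt{1+y_*^2}}.$$

The right side is negative for a large enough constant $y_*$ that is independent of $J$. Hence $y\le y_*$ at some time in $[t_0,t_*]$.

We can start from the assumption $f_0\ge\epsilon$ instead. Then $J^2=f_0K_0\phi_0^2$ and (20) force both $\phi_0$ and $J$ to be $O(a_1^{3\delta/2})$. The solution is inward, because outward ones have $\phi_0\geq s_0/2$. In this case $y$ is already bounded at $t_0$, and we set $t_*=t_0$.

**It is then captured by the slow-roll solution.** Fix $t_b>t_a>t_*$. The following estimates are uniform as $J\to0$. With $\zeta=\Lambda y/\gamma$, Eq. (8) becomes

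$$\zeta'=h\zeta-g\left(1-\frac1\zeta\right),\qquad g=\frac{\Lambda^2}{\gamma},\qquad h=\gamma+\left(\ln\frac\Lambda\gamma\right)'.\tag{26}$$

Both $h$ and $J^2g>0$ are smooth and independent of $J$. We start at the time found above, when $\zeta\le C/J$, and proceed in three steps.

1. For $2\le\zeta\le C/J$ we have $\zeta'\le-g/4$. For $0<\zeta\le\frac12$ we have $\zeta'\ge g/2$. So $\zeta$ enters $[\frac12,2]$ within $O(J)$ e-folds and stays there.
2. In this interval $(\zeta-1)'=-(g/\zeta)(\zeta-1)+O(1)$. After another $O(J)$ e-folds, $\zeta-1=O(J^2)$ and hence $\zeta'=O(1)$.
3. Differentiating (26) then gives $\zeta''=(h-g/\zeta^2)\zeta'+O(1)$. After another $O(J)$ e-folds, $\zeta'=O(J^2)$.

On $[t_a,t_b]$ we therefore have $y=(\gamma/\Lambda)(1+O(J^2))$ and $\xi=\gamma+O(J^2)$. Since $\Lambda'/\Lambda=2\gamma-3-H'/H$, the bracket in (19) is $6-3\gamma+O(J^2)$. Writing $\omega=H\Lambda=a^3K/J$, we obtain

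$$\dot\theta=\omega+O(J),\qquad \frac{V_\phi}\phi=\omega^2+O(1),\qquad V_{\phi\phi}=(1-\mu)\omega^2+O(1),\tag{27}$$

where

$$\mu=4-\frac6\gamma=\frac{-4c_a^2}{1-c_a^2}>0.$$

In particular $f=1-O(J^2)$. Exact slow-roll solutions thus exist at every $\Omega\in(0,1)$, and not only at the values 0 and 1 found in [16].

**The captured solution is unstable.** Take $k=\kappa/J$, so that $n=q/\omega=\kappa/(a^4K)$ is independent of $J$. Choose $\kappa>0$ so that $n^2<\mu$ on $[t_a,t_b]$. Let $R$ be the rotation by $\theta$, let $T$ be the rotation by $\pi/2$, and set

$$Y=\big(\omega R^{-1}\chi,\;R^{-1}\dot\chi,\;\omega\Psi,\;\omega v\big).$$

We have $\dot X=O(1)$ and $\nabla V=O(\omega)$. Equations (10), (11) and (27) therefore give $\dot Y=[\omega A+O(1)]Y$, with

$$A=\begin{pmatrix}-T&I\\-D&-T\end{pmatrix}\oplus0_{2\times2},\qquad D=\mathrm{diag}(1+n^2-\mu,\;1+n^2).$$

All couplings to gravity and dust are contained in the $O(1)$ term. The eigenvalues of the first block satisfy the known dispersion relation of a spinning field [9–11],

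$$(\lambda^2+n^2-\mu)(\lambda^2+n^2)+4\lambda^2=0.$$

The product of the two roots in $\lambda^2$ is $n^2(n^2-\mu)<0$. The eigenvalues are thus simple and have the form $\pm\lambda_+$, $\pm i\lambda_-$, where $\lambda_\pm>0$ and

$$\lambda_+^2=\sqrt{(2-\mu/2)^2+4n^2}-(2-\mu/2)-n^2.\tag{28}$$

A smooth change of basis, independent of $J$, then gives

$$\dot Z=\big[\omega\,\mathrm{diag}(\lambda_+,-\lambda_+,i\lambda_-,-i\lambda_-,0,0)+O(1)\big]Z.$$

Every solution obeys $d|Z|^2/dt\le(2\omega\lambda_++C)|Z|^2$.

For the lower bound we use a standard invariant-cone argument. Put $F=|Z_1|^2-\sum_{j>1}|Z_j|^2$. While $F>0$ we have $|Z|^2\le2|Z_1|^2$, and so, for small $J$,

$$\dot F\ge2\omega\lambda_+|Z_1|^2-C|Z|^2\ge2(\omega\lambda_+-C)F.$$

The solution with $Z(t_a)=(1,0,\dots,0)$ therefore keeps $F>0$ and grows at the rate $\omega\lambda_+-O(1)$. By (12) and (13), $|Z|$ and $\mathcal N$ differ at most by a factor $C/J$. Consequently

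$$\ln\mathcal A_{\kappa/J}(t_a,t_b)=\frac1J\int_{t_a}^{t_b}a^3K\lambda_+\,dt+O\!\left(\ln\frac1J\right).\tag{29}$$

No other wave number has a growth rate of higher order. To see this, replace $1+q^2$ by $\omega^2+q^2$ in (13) and differentiate. The terms $q^2\chi\cdot\dot\chi$ cancel, and by (12) and (27) all the others are bounded by $C\omega$ times the squared norm. Together with Section 4.2, this proves our main result.

**Result 3.** *Fix $1<\delta<2$, $\Omega_0$ and $\epsilon>0$. Consider the charged realizations of non-interacting THDE that reach back to a sufficiently large redshift $z_1$. The positive constants below are independent of $J$, $\phi_0$ and $z_1$.*

*(a) Suppose the realization is outward, or inward with $\phi_0\ge\sigma_0+\epsilon$. Then $\mathcal A_k\le C$ for all wave numbers and all intervals after $t_0$. For $t\ge t_0$, the angular fraction obeys $f\le C(1+z_1)^{-3\delta}a^{-3}$.*

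*(b) Suppose it is inward with $\phi_0\le\sigma_0-\epsilon$. Then, on every fixed interval $[t_a,t_b]$ with $t_b>t_a>t_*$,*

$$\frac CJ\;\ge\;\sup_k\ln\mathcal A_k(t_a,t_b)\;\ge\;\frac cJ\;\ge\;c_1(1+z_1)^{3\delta/2}.\tag{30}$$

*By (22), the exponent $3\delta/2$ is optimal.*

*(c) If $f_0\ge\epsilon$, then (30) holds on every fixed interval after $t_0$.*

For example, $\delta=3/2$ and $\Omega_0=0.73$ give $\sigma_0\approx0.66$ in reduced Planck units.

Cases (a) and (b) have the same expansion history and the same negative $c_a^2$. The sign of $dp_D/d\rho_D$ therefore cannot decide the stability of the complex field, as is already familiar for a real one [19]. It becomes relevant only after the capture described above.

The derivation of (29) used only smoothness, $K>0$ and $c_a^2<0$. It applies to any non-interacting history with these properties, once $J$ is small and $0<y\le y_*$ at an earlier time.

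## 5 THDE as a complex field (interacting case)

Let $b^2>0$. By (14), $K>0$ is equivalent to $b^2<\nu\Omega(1-\Omega)$. This requires $b^2<\nu/4$ and

$$\Omega_-<\Omega<\Omega_+,\qquad \Omega_\pm=\tfrac12\left(1\pm\sqrt{1-4b^2/\nu}\right).\tag{31}$$

On the closure of this window, $1-b^2-\Omega\ge(1-\Omega)(1-\nu\Omega)>0$. The universe therefore crosses the window in finite time, and the path length is finite. At both ends $K\to0$ and $\ell\to\infty$. By (9), no charged realization covers the approach to either end.

Inside the window, Eq. (8) has a local solution for every $J>0$ and every $y_0\ne0$. Thus every $f_0\in(0,1)$ occurs. Any compact part of the window is covered by choosing $\phi_0$ larger than the maximum of $\ell$ on that part plus its path length, since $\phi$ then stays above $\ell$. No equality among $b^2$, $\delta$ and $\Omega$ is required, however slowly the amplitude rolls.

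The relation in [16] comes from replacing small $y$ by $\dot\phi=0$. In the present Lagrangian, (7) forbids $\dot\phi=0$. Even if $Q$ is treated as a phenomenological source, Eq. (4) shows that $\dot\phi=0$ on an interval would make $a^6K$ constant there. This is impossible, because $a^6K$ is analytic and positive in the window and vanishes at its ends.

There is nevertheless an exact relation, which involves the strength of the coupling. Squaring $\beta\dot\phi\rho_m=3b^2H\rho$ and inserting $\dot\phi^2=(1-f)K$, we find

$$\boxed{\;\beta^2(1-f)=\frac{3b^4\,(1-\nu\Omega)}{(1-\Omega)^2\,[\nu\Omega(1-\Omega)-b^2]}\;}\tag{32}$$

At short distances, the scalar attraction between dark matter particles is $2\beta^2$ times their gravitational attraction [20]. Equation (32) implies

$$b^4<\beta^2(1-f)\,\frac{\nu\Omega(1-\Omega)^3}{3(1-\nu\Omega)}<\beta^2(1-f)\,\frac{\Omega(1-\Omega)^2}{3}\le\frac4{81}\,\beta^2(1-f).$$

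**Result 4.** *Let $1<\delta<2$ and $b^2>0$. Interacting THDE has a charged realization near a given epoch if and only if*

$$b^2<(2-\delta)\,\Omega_D(1-\Omega_D).$$

*Every angular fraction $f\in(0,1)$ is then possible, and (32) fixes $|\beta|$. A charged realization with $|\beta|\le\beta_{\max}$ at that epoch exists if and only if, in addition, the right side of (32) is less than $\beta_{\max}^2$. In all cases*

$$b^2<\tfrac29\,|\beta|\sqrt{1-f}.\tag{33}$$

At bounded $\beta$, the slow-roll limit $f\to1$ therefore forces the interaction to vanish. This reverses the conclusion of [15, 16] that slow roll calls for an interaction.

As an illustration, take the values $\Omega_D=0.73$ and $b^2=0.08$ quoted in [16]. A realization needs $\delta<1.6$. The right side of (32) decreases with $\nu$, so $2\beta^2>1.2$ for every allowed $\delta$. For $\delta=3/2$ we get $2\beta^2>18$.

## 6 Conclusion

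We have found all charged complex quintessence realizations of THDE with $1<\delta<2$, for the interacting and non-interacting models. Without interaction, each of them fails at a finite redshift, and (22) gives the optimal relation between that redshift and the charge.

For inward solutions that reach high redshift, stability depends on whether the present amplitude exceeds the remaining path length (18). If it does, the angular energy is negligible and all linear modes stay bounded. If it is smaller, the field is driven onto the slow-roll spiral and its perturbations grow according to (29). With interaction, the correspondence is confined to the window (31), and the identity (32) replaces the earlier slow-roll relation.

We assumed flat space and neglected radiation. Result 3 concerns linear perturbations of the non-interacting model and does not cover the borderline value $\phi_0=\sigma_0$. The corresponding perturbation problem with interaction, and the nonlinear outcome of the instability, remain open.

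**Data availability.** The work is analytic and produced no data.
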